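\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[Bounded height of Dehn filling points]{Hyperbolic $3$-manifolds of bounded volume and trace field degree: an elementary proof of the height bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Jeon's theorem that the Dehn filling points near the complete structure of a cusped hyperbolic $3$-manifold have bounded height. This is the theorem behind the finiteness of hyperbolic $3$-manifolds of bounded volume and trace field degree. Parseval's identity and a dimension count take the place of the results of Habegger on which the original proof rests.
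\end{abstract}
\maketitle

\section{Introduction}\label{Int}

Hodgson showed that a $1$-cusped hyperbolic $3$-manifold has only finitely many Dehn fillings of bounded trace field degree. To extend this to several cusps, Jeon \cite{jeon1} proposed the following.

\begin{conjecture}\label{conj}
The Dehn filling points of a $k$-cusped hyperbolic $3$-manifold form a set of bounded height.
\end{conjecture}

These points lie on the holonomy variety $X$ of the manifold. It is a $k$-dimensional subvariety of a torus, whose coordinates are the holonomies $M_1,L_1,\dots,M_k,L_k$ of the meridians and longitudes and the shapes $z_1,\dots,z_n$ of the tetrahedra. Each Dehn filling point satisfies a system
\begin{equation}\label{Dehn}
M_1^{p_1}L_1^{q_1}=\cdots=M_k^{p_k}L_k^{q_k}=1,\qquad (p_i,q_i)\in\Z^2\setminus\{(0,0)\}.
\end{equation}
We call any algebraic point of the torus which satisfies such a system a \emph{Dehn point}.\footnote{The pairs need not be coprime. An unfilled cusp has $M_i=L_i=1$, so partial fillings are included.} Since \eqref{Dehn} defines a subgroup of codimension $k$, the conjecture is close to the following result.

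\begin{theorem}[Habegger \cite{hab}]\label{habegger}
Let $X$ be an irreducible subvariety of a torus, defined over $\Qbar$, and let $X^{oa}$ be the complement of its anomalous subvarieties. The algebraic points of $X^{oa}$ which lie in an algebraic subgroup of codimension at least $\dim X$ have bounded height.
\end{theorem}

For $k\geq2$, however, the complete structure always lies on an anomalous subvariety, and $X^{oa}$ can even be empty. After treating special cases in \cite{jeon1}, Jeon overcame this in \cite{jeon2} by adapting the proof of Theorem \ref{habegger}. The purpose of this paper is to give a simpler proof of his result, which we state with a Zariski neighborhood in place of his classical one.

\begin{theorem}[{Jeon \cite[Theorem 1.4]{jeon2}}]\label{main}
Let $X$ be the holonomy variety of a hyperbolic $3$-manifold with $k$ cusps, and let $c\in X$ be the point given by the complete structure. Then $c$ has a Zariski open neighborhood in $X$ whose Dehn points have bounded height.
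\end{theorem}

Jeon deduces Conjecture \ref{conj} from this theorem by induction on the number of cusps. With Northcott's theorem and the J{\o}rgensen--Thurston theory, he then obtains the two corollaries below. These deductions use only the statement of Theorem \ref{main}, and we refer to \cite{jeon1,jeon2} for them.

\begin{corollary}
For each $D$, only finitely many hyperbolic Dehn fillings of a given cusped hyperbolic $3$-manifold have trace field degree at most $D$.
\end{corollary}

\begin{corollary}
For each $D$, only finitely many hyperbolic $3$-manifolds have both volume and trace field degree at most $D$.
\end{corollary}

The proof in \cite{jeon2} imports three tools from \cite{hab}. The first is Dirichlet approximation of homomorphisms of tori (Lemmas 4.1--4.4 there). The second is a height inequality involving the degree of a homomorphism on a subvariety (Proposition 5.2), which comes from intersection theory and Siu's bigness criterion. The third is a uniform lower bound for that degree (Lemma 6.2). Later proofs of Theorem \ref{habegger} keep this plan. Habegger's effective version \cite{habeff} bounds the degree by tropical geometry, and K\"uhne's extension to semiabelian varieties \cite{kuhne} bounds it by integrating Chern forms.

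We need none of the three tools. Suppose that a point $P$ satisfies \eqref{Dehn}, and let $W$ be the real span of the exponent vectors of that system. At every place, a monomial whose exponent is within distance $1$ of $W$ is no larger at $P$ than some monomial of bounded degree. We show that on $X$ any power $x^N$ of a coordinate satisfies a polynomial equation whose coefficients are combinations of such monomials. Where the leading coefficient is nonzero, this gives $Nh(x(P))\leq 2h(P)+O(1)$, which bounds $h(P)$ if $N$ is large. An equation involves only finitely many monomials, so it serves for all subspaces near $W$ as well. Equations exist also for irrational slopes, so by compactness finitely many of them suffice.

Several ingredients are borrowed. The geometric input, Lemma \ref{span}, is Jeon's observation. The use of a compact family of real slopes and the final descent to subvarieties follow \cite{hab} and \cite{jeon2}. Finding an auxiliary equation by counting coefficients, and reading a height inequality from it, is a classical method going back to Siegel (compare \cite{habeff}). Hodgson's argument, as presented in \cite[Theorem 3.11]{jeon1}, also reads the height from a single equation. The estimate in Lemma \ref{key} is the power series argument of Duffin and Eachus \cite{DE} for the Paley--Wiener theorem on nonharmonic Fourier series. What we believe to be new is the use of this estimate to produce equations supported near a real subspace.

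Section \ref{lemmas} constructs these equations and involves no heights. Section \ref{proof} derives Theorem \ref{main} from them. Besides the standard local description of $X$, we use only the inverse function theorem, Parseval's identity, the growth of the Hilbert function and the product formula.

\section{Key Lemma}\label{lemmas}

Put $d=2k+n$ and write
\[
x=(x_1,\dots,x_d)=(M_1,L_1,\dots,M_k,L_k,z_1,\dots,z_n)
\]
for the coordinates of $G_m^d$. Subvarieties of $G_m^d$ are closed and defined over $\Qbar\subset\C$. We take the holonomy variety $X$ as in \cite[Section 2]{jeon2} and regard it as such a subvariety.\footnote{Passing to the Zariski closure in $G_m^d$ changes nothing near $c$.} As in that paper, we use the following facts from the theory of Thurston and Neumann--Zagier \cite{NZ} (see \cite[Theorems 2.2 and 2.3]{jeon1}).
\begin{enumerate}
\item[(i)] The point $c$ is smooth on $X$ and has $M_i=L_i=1$ for all $i$. The functions $u_i=\log M_i$ $(1\leq i\leq k)$ are local coordinates on $X$ at $c$.
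\item[(ii)] Near $c$ we have $\log L_i=u_i\tau_i(u_1,\dots,u_k)$, where $\tau_i$ is holomorphic and $\tau_i(0)\notin\R$.
\end{enumerate}

Let $\K$ be the set of subspaces
\[
l_1\times\cdots\times l_k\times\{0\}\subset(\R^2)^k\times\R^n=\R^d,
\]
where each $l_i$ is a line through the origin of $\R^2$. It is a compact space, being a product of $k$ real projective lines. The \emph{exponent space} of the system \eqref{Dehn} is the element of $\K$ with $l_i=\R(p_i,q_i)$.

For $w\in\R^d$, let $\omega_w$ be the $1$-form $w\cdot(dx_1/x_1,\dots,dx_d/x_d)$. We say that a subspace $W\subset\R^d$ is \emph{nondegenerate} on an irreducible subvariety $Y\subset G_m^d$ if the forms $\omega_w$ $(w\in W)$ span, over $\C$, the cotangent space of $Y$ at some smooth complex point.

\begin{lemma}\label{span}
Every $W\in\K$ is nondegenerate on every irreducible subvariety $Y\subset X$ passing through $c$.
\end{lemma}

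\begin{proof}
Write $l_i=\R(a_i,b_i)$. At $c$ we have
\[
a_i\frac{dM_i}{M_i}+b_i\frac{dL_i}{L_i}=\big(a_i+b_i\tau_i(0)\big)\,du_i,
\]
and the coefficient is nonzero because $\tau_i(0)\notin\R$. So these $k$ forms span $T_y^*X$ for $y=c$, and hence for all $y\in X$ near $c$. The smooth points of $Y$ are dense in the classical topology, so we may take $y$ to be one of them. The restriction $T_y^*X\to T_y^*Y$ is onto, and the lemma follows.
\end{proof}

No more hyperbolic geometry will be needed. Let $|\cdot|$ be the maximum norm on $\R^d$, and write $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$ for $\alpha\in\Z^d$. We say that $\alpha$ is \emph{close to} $W$ if $|\alpha-w|<1$ for some $w\in W$. For example, the coordinatewise integer part $\lfloor w\rfloor$ of any $w\in W$ is close to $W$. The key lemma gives a large independent family of monomials with such exponents.

\begin{lemma}\label{key}
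Let $Y\subset G_m^d$ be irreducible of dimension $r\geq1$, and let $W$ be nondegenerate on $Y$. Then there are $w_1,\dots,w_r\in W$ such that the monomials
\[
x^{\alpha(b)},\qquad \alpha(b)=\lfloor b_1w_1+\cdots+b_rw_r\rfloor\qquad(b\in\Z^r),
\]
are linearly independent over $\C$ as functions on $Y$.
\end{lemma}

\begin{proof}
Choose a smooth point $y\in Y(\C)$ and $w_1,\dots,w_r\in W$ such that the $\omega_{w_j}$ form a basis of $T^*_yY$. By the inverse function theorem, the functions
\[
t_j=\frac{1}{2\pi\ii}\,w_j\cdot\log(x/y)\qquad(1\leq j\leq r)
\]
form a holomorphic chart on $Y$ centered at $y$. Here the quotient and the principal logarithm are taken coordinatewise. In this chart $\log(x/y)=g(t)$, where $g=(g_1,\dots,g_d)$ is holomorphic and $g(0)=0$. Multiplying all the $w_j$ by a number $\lambda>0$ replaces $g(t)$ by $g(t/\lambda)$. Taking $\lambda$ large, we may assume that the range of the chart contains the real cube $[0,1]^r$, and that $|g_i|\leq 1/(2d)$ on this cube for all $i$.

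Write $\alpha(b)=b_1w_1+\cdots+b_rw_r+\epsilon_b$, so that $|\epsilon_b|<1$. On the cube,
\[
(x/y)^{\alpha(b)}=e^{2\pi\ii\, b\cdot t}\,e^{\epsilon_b\cdot g(t)}.
\]
Thus, up to nonzero constant factors, our monomials are small perturbations of the Fourier basis. Suppose that a finite sum $\sum_b a_b(x/y)^{\alpha(b)}$ vanishes on $Y$. Expanding $e^{\epsilon_b\cdot g}=\sum_\nu \epsilon_b^\nu g^\nu/\nu!$ over multi-indices $\nu\in\Z_{\geq0}^d$, we get
\[
\sum_b a_be^{2\pi\ii\, b\cdot t}
=-\sum_{\nu\neq0}\frac{g(t)^\nu}{\nu!}\sum_b a_b\epsilon_b^\nu\, e^{2\pi\ii\, b\cdot t},
\]
with uniform convergence on the cube. Take norms in $L^2([0,1]^r)$. By Parseval's identity, the left side has norm $S=(\sum_b|a_b|^2)^{1/2}$. Each inner sum on the right has norm at most $S$, since $|\epsilon_b^\nu|\leq1$. Hence
\[
S\leq S\sum_{\nu\neq0}\frac{(2d)^{-(\nu_1+\cdots+\nu_d)}}{\nu!}=(e^{1/2}-1)\,S.
\]
As $e^{1/2}<2$, this forces $S=0$.
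\end{proof}

Counting dimensions now gives the equations we need.

\begin{lemma}\label{relation}
Let $Y$ and $W$ be as in Lemma \ref{key}, and let $\gamma\in\Z^d$. Then there is an equation
\begin{equation}\label{eq}
A_m(x)\,x^{m\gamma}+\cdots+A_1(x)\,x^{\gamma}+A_0(x)=0\quad\text{on }Y,
\end{equation}
where the $A_j$ are Laurent polynomials over $\Qbar$ all of whose exponents are close to $W$, and $A_m$ does not vanish identically on $Y$.
\end{lemma}

\begin{proof}
The monomials $x^\alpha$ with $|\alpha|\leq R$ span a subspace of dimension $O(R^r)$ in the coordinate ring $\Qbar[Y]$. Indeed, they are polynomials of degree at most $dR$ in the generators $x_i,x_i^{-1}$, and the Hilbert polynomial of $Y$ with respect to these generators has degree $r$.

With $\alpha(b)$ as in Lemma \ref{key}, consider the family
\[
x^{\alpha(b)+j\gamma}\qquad(0\leq b_1,\dots,b_r,j<T).
\]
It has $T^{r+1}$ members, with exponents of norm $O(T)$. For a large integer $T$ it therefore satisfies a nontrivial relation $\sum_{b,j} a_{b,j}x^{\alpha(b)+j\gamma}=0$ on $Y$, with $a_{b,j}\in\Qbar$. Put $A_j=\sum_b a_{b,j}x^{\alpha(b)}$. By Lemma \ref{key}, some $A_j$ does not vanish identically on $Y$. Let $m$ be the largest such $j$.
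\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first fix the notation for heights. For a place $v$ of a number field $F$, let $|\cdot|_v$ extend the usual or a $p$-adic absolute value of $\Q$, and put $\delta_v=[F_v:\Q_v]/[F:\Q]$. For $\xi\in F^*$ and $P=(P_1,\dots,P_d)\in(F^*)^d$, set\footnote{This $h(P)$ lies between the height of $[1:P_1:\cdots:P_d]$ and $d$ times that height, so the choice does not affect the theorem.}
\[
h(\xi)=\sum_v\delta_v\log\max\{1,|\xi|_v\},\qquad h(P)=h(P_1)+\cdots+h(P_d).
\]
These numbers do not depend on $F$, and $h(\xi^N)=Nh(\xi)$ for $N\geq1$. The product formula $\sum_v\delta_v\log|\xi|_v=0$ gives
\begin{equation}\label{sv}
\sum_v\delta_v s_v(P)=2h(P),\qquad\text{where}\quad s_v(P)=\sum_{i=1}^d\big|\log|P_i|_v\big|.
\end{equation}

By Lemma \ref{span}, Theorem \ref{main} is a special case of the next statement. So is the general form \cite[Theorem 3.1]{jeon2} of Jeon's theorem, where nondegeneracy is expressed dually, as the injectivity of a differential.

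\begin{theorem}\label{general}
Let $X\subset G_m^d$ be any subvariety and $c$ a point of $X$. Suppose that every $W\in\K$ is nondegenerate on every irreducible subvariety of $X$ of positive dimension passing through $c$. Then there is a Zariski closed set $Z\subset X$ with $c\notin Z$ such that the Dehn points of $X\setminus Z$ have bounded height.
\end{theorem}

We begin with the height inequality supplied by a single equation.

\begin{lemma}\label{root}
For each equation \eqref{eq} there is a constant $C$ with the following property. Let $P\in Y(\Qbar)$ satisfy a system \eqref{Dehn} with exponent space $W'$. If all the exponents of $A_0,\dots,A_m$ are close to $W'$ and $A_m(P)\neq0$, then
\[
h(P^\gamma)\leq 2h(P)+C.
\]
\end{lemma}

\begin{proof}
List the nonzero coefficients of $A_0,\dots,A_m$, with repetitions, as $a_1,\dots,a_J$. Let $F$ be a number field containing them and the coordinates of $P$, and let $v$ be a place of $F$. By \eqref{Dehn}, the vector $\ell_v=(\log|P_1|_v,\dots,\log|P_d|_v)$ is orthogonal to $W'$. If $\alpha$ is an exponent of some $A_j$, choose $w\in W'$ with $|\alpha-w|<1$. Then
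\begin{equation}\label{small}
\log|P^\alpha|_v=\alpha\cdot\ell_v=(\alpha-w)\cdot\ell_v\leq s_v(P).
\end{equation}

Put $\xi=P^\gamma$. Let $B_v=\sum_l|a_l|_v$ if $v$ is archimedean, and $B_v=\max_l|a_l|_v$ otherwise. We have
\[
|A_m(P)|_v\max\{1,|\xi|_v\}\leq B_v\,e^{s_v(P)}.
\]
For $|\xi|_v\leq1$ this follows from \eqref{small} and the triangle inequality, which is ultrametric at the finite places. For $|\xi|_v>1$ it follows in the same way from
\[
A_m(P)\,\xi=-\sum_{j<m}A_j(P)\,\xi^{j-m+1}.
\]
Take logarithms and sum over $v$ with the weights $\delta_v$. The factor $A_m(P)$ drops out by the product formula, and \eqref{sv} gives
\[
h(\xi)\leq 2h(P)+\sum_v\delta_v\log B_v\leq 2h(P)+\log J+\sum_{l=1}^Jh(a_l).\qedhere
\]
\end{proof}

\begin{lemma}\label{generic}
Let $Y\subset G_m^d$ be irreducible of positive dimension, and suppose that every $W\in\K$ is nondegenerate on $Y$. Then there is a nonempty Zariski open set $U\subset Y$ whose Dehn points have bounded height.
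\end{lemma}

\begin{proof}
Fix $W\in\K$, and apply Lemma \ref{relation} to each of the $d$ monomials $x^\gamma=x_i^{2d+1}$. Let $U_W\subset Y$ be the Zariski open set on which none of the $d$ leading coefficients vanishes. It is nonempty because $Y$ is irreducible.

The coefficients of the $d$ equations involve finitely many exponents, all close to $W$. Closeness is defined by a strict inequality, so $W$ has an open neighborhood $O_W\subset\K$ such that these exponents are close to every $W'\in O_W$.

Suppose that $P\in U_W(\Qbar)$ satisfies a system \eqref{Dehn} whose exponent space lies in $O_W$. Lemma \ref{root} gives
\[
(2d+1)\,h(P_i)\leq 2h(P)+C_W\qquad(1\leq i\leq d),
\]
where $C_W$ depends only on the $d$ equations. Adding these inequalities, we find $h(P)\leq d\,C_W$.

Finitely many of the sets $O_W$ cover the compact space $\K$. The intersection $U$ of the corresponding sets $U_W$ is nonempty, and its Dehn points have height at most the largest of the corresponding numbers $d\,C_W$.
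\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
We show by induction on dimension that every Zariski closed set $Y\subset X$ has a Zariski closed subset $Z$, with $c\notin Z$, such that the Dehn points of $Y\setminus Z$ have bounded height.

If $Y$ is finite, take $Z=\emptyset$. The assertion passes to finite unions, so we may assume that $Y$ is irreducible of positive dimension. If $c\notin Y$, take $Z=Y$. If $c\in Y$, Lemma \ref{generic} bounds the height of the Dehn points in a nonempty Zariski open set $U\subset Y$. The closed set $Y\setminus U$ has smaller dimension, and the set $Z$ which the induction provides for it also works for $Y$.

The case $Y=X$ is Theorem \ref{general}, and Theorem \ref{main} follows by Lemma \ref{span}.
\end{proof}

\end{document}
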